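\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\chern}{\mathop{\mathtt{ch}}\nolimits}
\newcommand{\giv}{\,|\,}

\begin{document}

\title{The Chernoff-Wald Bound as a Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a simple proof of Young's Chernoff-Wald bound (2000), which
  controls the expected maximum, or minimum, of $m$ sums having a random
  number of terms.  We repeat the experiment $N$ times and take a union bound
  over the $m^N$ ways to pick one sum from each repetition.

  The proof needs only the weak law of large numbers and the ordinary
  Chernoff bound for a fixed number of terms.  It uses no potential function,
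  no form of Wald's inequality or optional stopping, and no Jensen's
  inequality.  It gives both halves of the theorem, with the original
  constants, under a slightly weaker hypothesis.
\end{abstract}

\section{Problem definitions}

A {\bf stopped array} consists of random variables $X_{it}\in[0,1]$, for
$1\le i\le m$ and $t\ge 1$, together with a random positive integer $T$, the
{\em length}, with $E[T]<\infty$.  {\em Row} $i$ is the finite sequence
$X_{i1},\ldots,X_{iT}$, and $Y_i$ denotes its sum.  The rows may depend on one
another in any way.  The problem is to bound $E[\max_i Y_i]$ from above and
$E[\min_i Y_i]$ from below.  Both are finite, as $0\le Y_i\le T$.

The array has {\bf rate at most $\mu$} if
\begin{equation}\label{rate}
  E[X_{it} \giv T\ge t;\ X_{i1},\ldots,X_{i,t-1}] \,\le\, \mu
\end{equation}
for all $i$ and all $t$ with $\Pr[T\ge t]>0$.  It has {\bf rate at least
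$\mu$} if the reverse inequalities hold.\footnote{%
  Young conditions on $T\ge t$ and on the entries before time $t$ in
  {\em all} rows.  His hypothesis implies ours by averaging.  The converse
  fails: let $T=2$, let row 1 consist of fair coin flips, and let row 2 repeat
  row 1 one step late.}

As in \cite{Young00}, we write
$\chern(x)\doteq(1+x)\ln(1+x)-x$ for $x>-1$.

\section{Background}

In 1944 Wald showed that the expectation of a stopped sum of i.i.d.\ terms is
the expected number of terms times their mean \cite{Wald44}.  In 1946 Blackwell
proved Wald's equation by performing the stopped experiment over and over and
applying the law of large numbers \cite{Blackwell46}.

In 1952 Chernoff published exponential tail bounds for sums of a fixed number
of independent terms \cite{Chernoff52}.  It is well known that the standard
proof needs only a bound on the mean of each term given the earlier ones; see,
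for example, Kuszmaul and Qi \cite{KQ21}.

In 2000 Young, abstracting an analysis of Garg's, proved the Chernoff-Wald
bound and applied it to fractional facility location
\cite[\S4, \S8]{Young00}.  Write $Y_{it}=X_{i1}+\cdots+X_{it}$.  Young
bounds the maximum by the potential
$\log_{1+\epsilon}\sum_i(1+\epsilon)^{Y_{it}}$ and estimates its expected
increase in one step.  He sums the increases up to time $T$ using a version of
Wald's inequality, which he proves by rearranging a double series.  The outcome
is
\begin{equation}\label{old}
  \ln(1+\epsilon)\,E[\max_i Y_i] \,\le\, \ln m+\epsilon\mu E[T],
\end{equation}
and a further calculation turns this into the theorem.

The shortest variant we know is a routine use of martingales, which we regard
as folklore.  One checks that $\sum_i(1+\epsilon)^{Y_{it}}e^{-\epsilon\mu t}$,
stopped at $T$, is a supermartingale.  The optional stopping theorem and
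Jensen's inequality then give (\ref{old}), and one finishes as before.  For
constant $T$ this is the textbook method for bounding an expected maximum
\cite[\S2.5]{BLM13}.

Later work on related questions also handles the random time with
martingales.  Shin, Ramdas and Rinaldo bound the bias and risk of adaptively
stopped and chosen sample means \cite{SRR19}.  De la Pe\~na, Lin and de la
Pe\~na decompose the expected maximum of stopped random walks into per-step
terms \cite{PLP26}.  Steinke and Ullman obtain tail bounds from bounds on
expected maxima \cite{SU17}, which is opposite to the direction taken here.

\section{Results}

We derive the Chernoff-Wald bound (Theorem~\ref{cw}) from the fixed-length
Chernoff bound.  A single run of the experiment has random length, but the total
length of $N$ runs is nearly determined, and so is the total of their maxima.
That total is the sum of one of only $m^N$ sequences, and the Chernoff bound
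applies to each of them.

The idea of placing independent runs end to end is Blackwell's, and proving a
sharp inequality through many independent copies is known as the tensor power
trick \cite{Tao08}.  What we add is the union bound over the choice of a row in
each run.  To our knowledge, the theorem has not been proved this way before.

Both earlier arguments contain the exponential estimate that proves the
Chernoff bound.  Their remaining work is to carry that estimate through a
maximum, a logarithm and a random time, and then to convert (\ref{old}) into
the stated form.  Here a count of sequences replaces that work.  We never
calculate an expectation at a random time, and (\ref{old}) does not appear,
because the condition on $\epsilon$ in the theorem is itself the union bound.
Compared with the martingale variant, the saving is in tools and calculation
rather than in lines: that variant is also brief if optional stopping is quoted.

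We include the short proof of the Chernoff bound, so the only outside result
used is the {\em weak law of large numbers}: averages of i.i.d.\ variables with
finite mean converge to that mean in probability.  Section~\ref{sharp} shows
that a better tail bound, put into the same argument, gives a better theorem.

\section{The Chernoff bound and the Chernoff-Wald bound}

An example contains the whole idea.  Throw balls at random into 100 bins until
every bin holds at least 900.  We claim that this takes at most $100{,}000$
throws on average.  Suppose not, and play the game once a day for $N$ days,
watching one bin each day.  If $N$ is large, there will almost certainly be more
than $100{,}000N$ throws.  Yet a spectator who always happens to watch the last
bin to fill sees only $900N$ balls land there.  For a viewing schedule fixed in
advance, the Chernoff bound says that so few hits in $100{,}000N$ throws have
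probability at most $e^{-5.17N}$.  There are only $100^N<e^{4.61N}$ schedules,
so almost certainly none is that unlucky.  This is a contradiction.

We use the Chernoff bound in the following form.  The numbers $n$ and $U$ are
not random.

\begin{lemma}[\bf Chernoff bound]\label{chernoff}
  Let $V_1,\ldots,V_n$ be random variables in $[0,1]$ with sum $S$, and let
  $\epsilon\ge0$.
  \begin{enumerate}
  \item[(a)] If $E[V_s\giv V_1,\ldots,V_{s-1}]\le\mu$ for all $s$, and
    $U\ge\mu n$, then
    \[\Pr[S\ge(1+\epsilon)U]\le e^{-\chern(\epsilon)U}.\]
  \item[(b)] If $E[V_s\giv V_1,\ldots,V_{s-1}]\ge\mu$ for all $s$,
    $U\le\mu n$, and $\epsilon<1$, then
    \[\Pr[S\le(1-\epsilon)U]\le e^{-\chern(-\epsilon)U}.\]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $x=\epsilon$ in (a) and $x=-\epsilon$ in (b).  Since
  $(1+x)^{v}\le1+xv$ for $v\in[0,1]$, the mean of $(1+x)^{V_s}$ given the
  earlier terms is at most $1+x\mu\le e^{x\mu}$.  Hence
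  $E[(1+x)^S]\le e^{x\mu n}\le e^{xU}$.  In both cases the event implies
  $(1+x)^S\ge(1+x)^{(1+x)U}$, so Markov's inequality gives the bound.
\end{proof}

\begin{theorem}[{\bf Chernoff-Wald bound} \cite{Young00}]\label{cw}
  Consider a stopped array with $m$ rows.
  \begin{enumerate}
  \item[(a)] Suppose the rate is at most $\mu$, and let $M=\max_iY_i$.  If
    $\epsilon\ge0$ and
    \[m\,e^{-\chern(\epsilon)\max\{\mu E[T],\,E[M]/(1+\epsilon)\}}\le1,\]
    then $E[M]\le(1+\epsilon)\mu E[T]$.
  \item[(b)] Suppose the rate is at least $\mu$, and let $M=\min_iY_i$.  If
    $0\le\epsilon<1$ and
    \[m\,e^{-\chern(-\epsilon)\max\{\mu E[T],\,E[M]/(1-\epsilon)\}}\le1,\]
    then $E[M]\ge(1-\epsilon)\mu E[T]$.
  \end{enumerate}
\end{theorem}

The restriction $\epsilon<1$ in (b) is implicit in \cite{Young00}, since the
condition on $\epsilon$ is otherwise undefined.

\begin{proof}
  Assume $\mu>0$.  (Otherwise (b) is trivial, and in (a) we have $\mu=0$ and
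  $M=0$ almost surely.)

  Take independent copies of the stopped array, called {\em runs}
  $1,2,\ldots$, and let $T_j$ and $M_j$ be the values of $T$ and $M$ in run $j$.
  For $N\ge1$ and a fixed list of row indices $i_1,\ldots,i_N$, write down row
  $i_1$ of run 1, then row $i_2$ of run 2, and so on, taking $i_j=1$ for $j>N$.
  Call the resulting infinite sequence a {\em splice}.  There are $m^N$
  splices.

  \medskip\noindent{\bf claim:} {\em Every splice $V_1,V_2,\ldots$ has
  $E[V_s\giv V_1,\ldots,V_{s-1}]\le\mu$ in case (a), and $\ge\mu$ in case (b).}

  \noindent{\bf proof:} The term $V_s$ comes from step $t$ of run $j$ exactly
  when $T_1+\cdots+T_{j-1}=s-t$ and $T_j\ge t$.  This happens for just one pair
  $(j,t)$.  Condition on this event, on the runs before $j$, and on the first
  $t-1$ entries in row $i_j$ of run $j$.  That determines $V_1,\ldots,V_{s-1}$.
  As the runs are independent, its effect on run $j$ is the conditioning in
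  (\ref{rate}), so the mean of $V_s$ is at most $\mu$ in case (a) and at least
  $\mu$ in case (b).  Averaging gives the claim.

  \medskip\noindent{\bf (a)} Suppose that $\mu E[T]<E[M]/(1+\epsilon)$.  The
  hypothesis then says $\chern(\epsilon)E[M]/(1+\epsilon)\ge\ln m$.  By raising
  $\epsilon$ slightly we can make both inequalities strict, because
  $\chern(x)/(1+x)$ has derivative $x/(1+x)^2>0$ for $x>0$.  So any $L$ just
  below $E[M]/(1+\epsilon)$ satisfies
  \[\mu E[T]<L,\qquad E[M]>(1+\epsilon)L,\qquad m\,e^{-\chern(\epsilon)L}<1.\]
  Let $n=\lfloor NL/\mu\rfloor$.  By the law of large numbers, with probability
  tending to 1 as $N\to\infty$,
  \[T_1+\cdots+T_N\le n \quad\mbox{and}\quad M_1+\cdots+M_N\ge(1+\epsilon)NL.\]
  When this happens, the first $n$ terms of some splice sum to at least
  $(1+\epsilon)NL$: take a row of largest sum in each of the first $N$ runs.
  But by the claim, Lemma~\ref{chernoff}(a) with $U=NL$, and the union bound,
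  such a splice exists with probability at most
  \[m^Ne^{-\chern(\epsilon)NL}
    \,=\,\big(m\,e^{-\chern(\epsilon)L}\big)^N\,\longrightarrow\,0,\]
  a contradiction.

  \medskip\noindent{\bf (b)} Suppose that $E[M]/(1-\epsilon)<\mu E[T]$.  The
  hypothesis then says $\chern(-\epsilon)\mu E[T]\ge\ln m$.  As $\chern(-x)$ is
  strictly increasing on $[0,1)$, we can raise $\epsilon$ slightly and take
  $L>0$ just below $\mu E[T]$ to get
  \[\mu E[T]>L,\qquad E[M]<(1-\epsilon)L,\qquad m\,e^{-\chern(-\epsilon)L}<1.\]
  Let $n=\lceil NL/\mu\rceil$.  With probability tending to 1, we have
  $T_1+\cdots+T_N\ge n$ and $M_1+\cdots+M_N\le(1-\epsilon)NL$.  Taking rows of
  smallest sum then gives a splice whose first $n$ terms sum to at most
  $(1-\epsilon)NL$.  By the claim, Lemma~\ref{chernoff}(b), and the union bound,
  this has probability at most $(m\,e^{-\chern(-\epsilon)L})^N\to0$, again a
  contradiction.
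\end{proof}

The proof explains the maximum in the condition on $\epsilon$.  If the
conclusion fails, there is a gap between $\mu E[T]$ and $E[M]/(1\pm\epsilon)$.
Any $L$ in the gap suits the law of large numbers, and the union bound is
strongest at the upper end.

Taking $m=1$ and $\epsilon=0$ gives Wald's inequality for terms in $[0,1]$.  In
that case there is a single splice, and the proof is essentially Blackwell's.

\section{Changing the tail bound}\label{sharp}

The argument does not depend on how the tail bound was obtained.  To
illustrate, we use Hoeffding's form of it \cite{Hoeffding63}.  Let
\[D(q,\mu)\doteq q\ln\frac q\mu+(1-q)\ln\frac{1-q}{1-\mu},
  \qquad\mbox{with } 0\ln0=0.\]
The martingale method also yields the next inequality, and we make no claim
that it is new.

\begin{corollary}
  Consider a stopped array of rate at most $\mu\in(0,1)$, and let
  $M=\max_iY_i$.  If $q\doteq E[M]/E[T]$ exceeds $\mu$, then
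  $E[T]\,D(q,\mu)\le\ln m$.
\end{corollary}

\begin{proof}
  Fix $p$ with $\mu<p<q$.  In the proof of Lemma~\ref{chernoff}(a), keep the
  factor $1+x\mu$ and set $1+x=\frac{p(1-\mu)}{\mu(1-p)}$.  This gives
  \[\Pr[S\ge pn]\,\le\,(1+x\mu)^n(1+x)^{-pn}\,=\,e^{-nD(p,\mu)}.\]
  Choose $\tau$ with $E[T]<\tau<E[M]/p$ and let $n=\lfloor N\tau\rfloor$.  With
  probability tending to 1, the first $N$ runs have total length at most $n$
  and their maxima total at least $pn$.  Then the first $n$ terms of some splice
  sum to at least $pn$.  So $m^Ne^{-nD(p,\mu)}$ cannot tend to 0, which forces
  $\ln m\ge\tau D(p,\mu)\ge E[T]\,D(p,\mu)$.  Now let $p\to q$.
\end{proof}

Equality can hold for every $m\ge2$.  Throw a single ball into $m$ bins, so that
$T=M=1$ and $\mu=1/m$.

\section{Further directions}

Young's potential has a second use: it is the pessimistic estimator from which
he derives Garg's algorithm.  Our proof establishes the inequality but supplies
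no such estimator.  Can the algorithm be derived directly from the count of
splices?

Many tail bounds have combinatorial proofs with no evident supermartingale
behind them.  Which of them apply to splices, and so have stopped versions?

\end{document}
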